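# Front interaction and multistable localization of periodically forced waves with dispersion and detuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** When nonlinear traveling waves coexist with a stable basic state, resonant forcing can bind two fronts into a pulse. Crawford and Riecke derived this interaction for Ginzburg-Landau equations with real coefficients. We derive it in the presence of weak dispersion, arbitrary detuning, and complex cross-coupling. We prove that the fixed points of the resulting front equation yield exact pulses with the predicted stability, provided the phase profile inside the pulse is stable, as it is for weak forcing or large detuning. Detuning turns out to stabilize pulses for *all* values of the cross-coupling coefficients, and it allows *any number* of stable pulses of different lengths to coexist. Forcing and dispersion are not additive. Together they generate an algebraic interaction that can stabilize pulses when neither mechanism does so alone, and destabilize them when both do.

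## I. Introduction

Traveling waves in nonequilibrium systems often occupy only a small part of an otherwise quiescent medium. Familiar examples are the pulses of binary-mixture convection [1] and the worms of electroconvection [2]. If the waves bifurcate subcritically, a long pulse can be regarded as two fronts, and its stability is decided by the force between them.

Several sources of such a force are known. Dispersion stabilizes pulses in the quintic Ginzburg-Landau equation [3]. When it is weak, it leads to an interaction inversely proportional to the pulse length [4,5], and the onset of this stabilization has been treated rigorously in [6]. An advected mean field can also bind fronts [7]. Fronts with oscillatory tails lock at a discrete set of distances [8], which gives rise to collapsed snaking [9], and such tails can be induced by nonlocal coupling [10].

Forcing at about twice the Hopf frequency couples a wave linearly to its counterpropagating partner [11]. Crawford and Riecke [12] discovered that this partner mediates a front interaction whose strength can be set externally. Their asymptotic analysis takes all coefficients and amplitudes to be real. It gives at most one stable pulse length, and none unless the cross-coupling is strong enough. They left the derivation with dispersion open and proposed, as a qualitative model, to add the dispersive and forced interactions. Later work on the forced coupled equations has addressed standing oscillons at small group velocity [13]. We are not aware of a derivation of the combined interaction, or of a stability proof for the traveling pulses.

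In this paper we provide both. The ingredient absent from the real problem is the phase of the wave inside the pulse. It varies by an amount of order one and therefore changes the excited wave at leading order.

The front equations are derived in Section II. Section III discusses them and states the main theorem, which is proved in Section IV. The effects of detuning and dispersion are treated in Sections V and VI, and Section VII contains the conclusions.

## II. Derivation of the front equations

We start from the amplitude equations of [12],

$$\partial_tA=-s\partial_xA+\epsilon^2d\,\partial_{xx}A+\left(\mu+c|A|^2-p|A|^4-g|B|^2-r|A|^2|B|^2-u|B|^4\right)A+\nu B^*,\tag{1}$$

$$\partial_tB=+s\partial_xB+\epsilon^2d\,\partial_{xx}B+\left(\mu+c|B|^2-p|B|^4-g|A|^2-r|A|^2|B|^2-u|A|^4\right)B+\nu A^*,\tag{2}$$

with $s>0$ and $\nu$ real. The positive real parts of $d$, $c$, $p$ can be fixed by rescaling, and we set

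$$d=1+i\epsilon b,\quad c=4+i\epsilon c_i,\quad p=3+i\epsilon p_i,\quad \mu=-1+i\Omega+\epsilon^2\mu_2,\quad \nu^2=\epsilon^2N.\tag{3}$$

The forcing is scaled as in [12]. The detuning $\Omega$ is controlled by the forcing frequency. Neither $\Omega$ nor the complex numbers $g,r,u$ are assumed small.

For a pulse traveling to the right we write

$$A=e^{i\varpi t}a(y,t),\qquad B^*=\nu e^{i\varpi t}w(y,t),\qquad y=\frac{(s+\epsilon^3v)t-x}{\epsilon},\tag{4}$$

with $\varpi=\Omega+\epsilon(c_i-p_i)+\epsilon^2\omega$. The fronts are the points where $|a|^2=1/2$. The leading front is at $y=0$ and the trailing front at $y=\ell\equiv L/\epsilon$. With $S=|a|^2$ one obtains exactly

$$\partial_ta=d\,[a''+f(S)a]-i\epsilon h(S)a+\epsilon^2\left\{(\mu_2-i\omega)a-va'+N\left[w-(g+rS+\epsilon^2Nu|w|^2)|w|^2a\right]\right\},\tag{5}$$

$$\partial_tw=d^*w''-\left(\frac{2s}{\epsilon}+\epsilon^2v\right)w'-\left(1+2i\Omega+g^*S+u^*S^2-\epsilon\Delta\right)w+a.\tag{6}$$

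Here

$$f=-1+4S-3S^2,\qquad h=(1-S)[\gamma_1-\gamma_2(1+S)],\qquad\gamma_1=c_i-4b,\qquad\gamma_2=p_i-3b,$$

and $\Delta=-i(c_i-p_i)+\epsilon[\mu_2-i\omega+N|w|^2(c^*-r^*S-\epsilon^2Np^*|w|^2)]$.

The fronts move on the time scale $T=\epsilon^3t$. Near each front the time derivatives can therefore be dropped, with $v$ and $\omega$ denoting its velocity and frequency. Inserting $a=\rho e^{i\Phi}$, $\Phi'=\epsilon Q$, $w=\beta e^{i\Phi}$ gives

$$\rho''+f\rho=\epsilon^2\left[(Q^2+bh-\mu_2+\epsilon b\omega)\rho+v\rho'-N\,\mathrm{Re}\,n\right]+O(\epsilon^3N+\epsilon^4),\tag{7}$$

$$(\rho^2Q)'=\rho^2h+\epsilon\left[\omega\rho^2-N\rho\,\mathrm{Im}\,n\right]+O(\epsilon^2),\tag{8}$$

$$2s\beta'=\epsilon\left[\rho-(1+2i\Omega+2isQ+g^*\rho^2+u^*\rho^4)\beta\right]+O(\epsilon^2),\tag{9}$$

where $n=\beta-(g+r\rho^2)|\beta|^2\rho$.

At lowest order $\beta$ is constant across a front, and it vanishes at the leading one. The amplitude there is

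$$\rho=R_0(y)\equiv(1+e^{-2y})^{-1/2},\qquad S'=2S(1-S).\tag{10}$$

Integrating (8) from $y=-\infty$ yields

$$Q=\frac{\gamma_1-\gamma_2}{2}-\frac{\gamma_2S}{4}-\epsilon\omega\frac{\ln(1-S)}{2S}+O(\epsilon N+\epsilon^2).\tag{11}$$

At the trailing front $\rho=R_0(\ell-y)$ and $Q$ has the opposite sign. The fronts thus impose the wavenumbers $\pm\kappa$ on the interior of the pulse, where

$$\kappa=(2\gamma_1-3\gamma_2)/4.$$

In the interior $\rho=1+O(\epsilon^2)$, so that $h=O(\epsilon^2)$. In terms of $X=\epsilon y$ and $\tau=\epsilon^2t$, the phase obeys $\partial_\tau\Phi+\omega=\partial_X^2\Phi+NH(\beta)$, with

$$H(\beta)=\mathrm{Im}\,\beta-J|\beta|^2,\qquad J=\mathrm{Im}(g+r).$$

Since $\tau$ is fast compared with $T$, a stable phase profile follows the length adiabatically. It solves

$$\begin{aligned}\partial_XQ&=\omega-NH(\beta),& Q(0)&=\kappa,\quad Q(L)=-\kappa,\\ 2s\,\partial_X\beta&=1-(\alpha+2isQ)\beta,&\beta(0)&=0,\end{aligned}\tag{12}$$

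where

$$\alpha=\alpha_r+i\alpha_i=1+2i\Omega+g^*+u^*.$$

The condition at $X=L$ determines $\omega$. In particular, $\omega=-2\kappa/L+O(N)$.

The front velocities follow from projecting (7) on the translation mode. We use (11) together with $\int R_0'^2dy=1/4$ and $\int_0^1S^{-1}\ln(1-S)\,dS=-\pi^2/6$. Relative to the group velocity, the leading and trailing fronts move according to

$$\frac{dx_R}{dT}=2(\mu_2-\hat\mu-\epsilon\Gamma\omega),\qquad\frac{dx_L}{dT}=-2(\mu_2-\hat\mu-\epsilon\Gamma\omega)-NG,\tag{13}$$

up to $O(\epsilon N+\epsilon^2)$, with

$$\hat\mu=\kappa^2+\frac{\kappa\gamma_2}{4}+\frac{\gamma_2^2}{48}+b\left(\frac{\gamma_1}{2}-\frac{2\gamma_2}{3}\right),\qquad\Gamma=b+\frac{\pi^2}{12}(\gamma_1-\gamma_2)-\frac{\gamma_2}{4},$$

$$G(L,N)=4\,\mathrm{Re}\,\beta(L)-k|\beta(L)|^2,\qquad k=\mathrm{Re}(2g+r).\tag{14}$$

The length $L=x_R-x_L$ therefore satisfies

$$\boxed{\frac{dL}{dT}=4(\mu_2-\hat\mu)+N\,G(L,N)+\frac{8\epsilon\kappa\Gamma}{L}+O(\epsilon N+\epsilon^2).}\tag{15}$$

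## III. Discussion of the front equations

For real coefficients, (12) is solved by $Q=0$ and $\beta=(1-e^{-\alpha X/2s})/\alpha$. Equation (15) then reduces to the front equation of [12], with $k_2=4/\alpha$ and $k_3=k/\alpha^2$ in the notation used there. The condition $k_3>k_2/2$ for stable pulses reads $k>2\alpha$.

For $N=0$ one recovers the $1/L$ law of [4,5]. This term competes with the forcing when $N=O(\epsilon)$. For $b=0$ the product $\kappa\Gamma$ matches the criterion quoted in the introduction of [6], except for the sign of the term $\gamma_2/4$. The sign given here follows directly from (11).

The phase problem (12) always has a solution. Indeed, for any real $Q$,

$$|\beta|\le\beta_m\equiv\frac1{2s}\int_0^Le^{-\alpha_rX/2s}dX.$$

If (12) is integrated from $X=0$, then $Q(L)-\omega L$ is a bounded continuous function of $\omega$, so $Q(L)$ attains the value $-\kappa$.

We call a solution *phase-stable* if the problem

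$$\begin{aligned}\Lambda\,\delta Q&=\partial_X(\partial_X\delta Q+N\delta H),&\delta Q(0)&=\delta Q(L)=0,\\ 2s\,\partial_X\delta\beta&=-(\alpha+2isQ)\delta\beta-2is\beta\,\delta Q,&\delta\beta(0)&=0,\end{aligned}\tag{16}$$

with $\delta H=\mathrm{Im}\,\delta\beta-2J\,\mathrm{Re}(\beta^*\delta\beta)$, has no eigenvalue with $\mathrm{Re}\,\Lambda\ge0$. Here and below, linearized equations are split into real and imaginary parts before complex eigenvalues are admitted. Phase stability implies $\partial_\omega Q(L)\ne0$, since otherwise $\partial_\omega Q$ would solve (16) with $\Lambda=0$.

There is a simple sufficient condition. With $\bar\beta=\max|\beta|\le\beta_m$, the second line of (16) gives, in the $L^2$ norm,

$$\|\delta H\|\le2s\beta_m\bar\beta(1+2|J|\bar\beta)\|\delta Q\|.$$

The first line gives $\mathrm{Re}\,\Lambda\|\delta Q\|^2\le-\|\partial_X\delta Q\|^2+N\|\delta H\|\|\partial_X\delta Q\|$. By Poincaré's inequality the solution is phase-stable if

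$$2sNL\,\beta_m\bar\beta\,(1+2|J|\bar\beta)<\pi.\tag{17}$$

If (17) holds throughout an interval of $\omega$, then $Q(L)$ is monotonic there and the solution in that interval is unique. For small $N$ this is the case for all $\omega$. Large detuning is treated in Section V.

The real solutions of [12] are phase-stable for *every* $N$. For them, (16) with $\delta Q=\partial_X\phi$ is the derivative of

$$\Lambda\phi=\partial_X^2\phi+\frac N{2s}\int_0^Xe^{-\alpha(X-X')/2s}[\phi(X')-\phi(X)]\,dX'$$

with Neumann conditions. The right-hand side generates a compact, strongly positive semigroup that preserves constants. By the Krein-Rutman theorem, zero is algebraically simple and all other eigenvalues have negative real part.

The expansion of Section II is formal. Its predictions for steady pulses are made rigorous by the following result.

**Theorem.** *Fix $s,\Omega,b,c_i,p_i,g,r,u$. Suppose that (12) has a phase-stable solution depending continuously on $(L,N)$ for $0<L_1\le L\le L_2$ and $0\le N_1\le N\le N_2$. Then there is $\gamma_0>0$ such that the following holds for all sufficiently small $\epsilon$ and all $(L,N)$ in this rectangle with $N>0$.*

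*(i) Equations (1), (2) have an exponentially localized pulse (4) of length $L$, with $a,w$ independent of $t$, at $\mu_2=m(L,N,\epsilon)$, where*

$$m=\hat\mu-\frac N4G(L,N)-\frac{2\epsilon\kappa\Gamma}{L}+O(\epsilon N+\epsilon^2).\tag{18}$$

*The $L$-derivative of the remainder obeys the same bound.*

*(ii) The spectrum of the pulse in $\mathrm{Re}\,\lambda>-\gamma_0\epsilon^2$ consists, with multiplicity, of the two zero eigenvalues due to translation and phase symmetry and of one real eigenvalue*

$$\lambda_1=-4\epsilon^3\,\partial_Lm\,[1+O(\epsilon^{1/2})].\tag{19}$$

*(iii) If $\partial_Lm<0$ the pulse is linearly unstable. If $\partial_Lm>0$, every solution that starts sufficiently close to it in $H^1(\mathbb R,\mathbb C^2)$ converges exponentially to a translated and phase-shifted copy of it.*

## IV. Existence and stability of the pulses

### A. Existence

We use two standard facts about ordinary differential equations that have a compact, normally hyperbolic manifold of equilibria at $\epsilon=0$. Smooth means differentiable to a fixed high order, jointly in the variables, the parameters, and $\epsilon$.

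**(F)** The manifold persists as a smooth, locally invariant slow manifold. Its stable and unstable manifolds persist as well and are smoothly foliated by fibers. An orbit starting in a fiber approaches the orbit of the base point exponentially [14]. With symmetric cutoffs, these objects inherit the phase symmetry.

**(D)** In coordinates that straighten the fibers, prescribe the stable coordinates and the base point at $y=0$, and the unstable coordinates at $y=\ell$. This problem has a unique solution near the slow manifold. Its unstable coordinates at $0$, its stable coordinates at $\ell$, and the deviation of its base point from the slow flow are exponentially small in $\ell$, together with their derivatives [15].

With $w'=\epsilon w_1$, the steady form of (6) is

$$\epsilon d^*w_1'=2sw_1-a+(1+2i\Omega+g^*S+u^*S^2)w+O(\epsilon).$$

Applied on the scale $y/\epsilon$, (F) slaves $w_1$ to $(a,a',w)$. What remains is a smooth system in $\mathbb C^3$, which for $a\neq0$ takes the form (7)–(9) with smooth remainders.

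At $\epsilon=0$ there are two normally hyperbolic manifolds of equilibria. The first is $\mathcal M_0=\{a=a'=0\}$. On its continuation $a=O(\epsilon^2|w|)$ and $2sw'=-\epsilon(1+2i\Omega)w+O(\epsilon^2|w|)$, so that its orbits tend to the origin. The second, in the variables of (7)–(9), is $\mathcal M_1=\{\rho=1,\rho'=0\}$. On its continuation $\rho=1+O(\epsilon^2)$, and the flow in $X$ is a smooth $O(\epsilon)$ perturbation of the differential equations (12).

The leading tail of the pulse is the unstable fiber of the origin, which is a single orbit up to phase. The trailing tail must lie in the stable manifold of $\mathcal M_0$. On the section $\rho^2=1/2$, this manifold determines $\rho'$ and $Q$ as functions of $\beta$.

In both tails $a=R_0+\epsilon a_1+O(\epsilon^2)$, up to phase, shift, and reflection. The real part of $a_1$ is a bounded solution of the homogeneous linearized equation that vanishes on the section, and hence is zero. The imaginary part gives the leading term of (11). On the section, therefore, $Q$ is smooth at $\epsilon=0$ and $\rho'=\pm R_0'(0)+O(\epsilon^2)$. By (7), the last relation also holds on the stable and unstable manifolds of $\mathcal M_1$.

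Between the tails we insert the orbit that leaves the section at $y=0$ with the values $(Q,\beta)$ of the leading tail, passes $\mathcal M_1$, and returns to the section at $y=\ell$. It exists by (D). Three matching conditions for $(\mu_2,v,\omega)$ remain: continuity of $\rho'$ at $0$ and at $\ell$, and continuity of $Q$ at $\ell$.

Up to exponentially small errors, these conditions can be evaluated on the stable and unstable fibers of $\mathcal M_1$, with base points joined by the slow flow. They are thus smooth at $\epsilon=0$, and they remain so when the first two are divided by $\epsilon^2$. The Taylor coefficients of the fibers solve the variational equations along the front with at most polynomial growth. They are therefore given by the inner expansion of Section II.

At $\epsilon=0$ the third condition is $Q(L)=-\kappa$, which involves only $\omega$. Given the third, the other two state that both velocities in (13) equal $v$. The Jacobian is block triangular, and it is nonsingular because $\partial_\omega Q(L)\ne0$. The implicit function theorem gives a smooth family of homoclinic orbits.

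The remainder in (18) is smooth and vanishes at $\epsilon=0$, which suffices if $N_1>0$. If $N_1=0$, its $\epsilon$-derivative also vanishes at $\epsilon=N=0$ for all $L$, by (13). Taylor's theorem then gives (i).

The construction also describes the pulse $U_0=(a_0,w_0)$. Each piece is, up to exponentially small terms, a slow orbit plus an exponentially decaying part that is smooth in $\epsilon$. Let $R=R_0(y)R_0(\ell-y)$, and let $\Phi=\arg a_0$ on $[0,\ell]$. Outside this interval, continue $Q=\Phi'/\epsilon$ by the leading term of (11), with the appropriate sign, plus an $O(\epsilon)$ constant that makes it continuous. Then $Q$ is bounded and

$$e^{-i\Phi}a_0=R+O(\epsilon^2),\qquad(R^2Q)'=R^2[h(R^2)+O(\epsilon)].\tag{20}$$

The first remainder is $O(\epsilon^{3/2})$ in $H^1$. The functions $w_0$ and $w_0'/\epsilon$ are bounded, with $L^2$ norms $O(\epsilon^{-1/2})$. On compact subsets of $0<X<L$, the pair $(Q,\beta)$ converges to the solution of (12), while $\rho',\rho''=O(\epsilon^3)$ and $Q',w_0''=O(\epsilon)$.

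### B. The linearized problem

We separate the front modes from the rest of the spectrum, in the spirit of [16]. Write a perturbation as $e^{i\Phi}(\zeta,\psi)$ with $\zeta=\zeta_1+i\zeta_2$, and set $U=(\zeta_1,\zeta_2,\psi)$. Define

$$D=\partial_y-R'/R,\qquad\mathcal L_-=-D^\dagger D,\qquad\mathcal L_+=\partial_y^2+f(R^2)+2R^2f'(R^2).$$

The quantity $R''/R+f(R^2)$ is exponentially small, and (20) gives $2Q\partial_y+Q'-h=2QD+O(\epsilon)$. The linearization of (5), (6) is therefore

$$\begin{aligned}(\mathcal LU)_1&=\mathcal L_+\zeta_1-\epsilon(b\mathcal L_-+2QD)\zeta_2+\epsilon^2\mathcal R_1,\\ (\mathcal LU)_2&=\mathcal L_-\zeta_2+\epsilon\left(b\mathcal L_++2QD-2R^2h'(R^2)\right)\zeta_1+\epsilon^2\mathcal R_2,\\ (\mathcal LU)_3&=d^*\psi''-\frac{2s}\epsilon\psi'-(1+2i\Omega+2isQ+g^*R^2+u^*R^4)\psi+i\zeta_2+O(1)\zeta_1+\epsilon\mathcal R_3.\end{aligned}\tag{21}$$

The terms $\mathcal R_{1,2}$ are linear in $\zeta,D\zeta,\psi$, and $\mathcal R_3$ is linear in $\zeta,\psi,\psi'$. All have uniformly bounded coefficients.

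We will need the limit of $\mathcal R_2$ in the interior. There $e^{-i\Phi}a_0=\rho$ is real, so $\zeta_2$ does not change $S$. Its undifferentiated coefficient is the one multiplying $\rho$ in the steady equation, which equals $-\epsilon^2N\beta+O(\epsilon^3)$ by that equation. Apart from terms in $\zeta_1$ and $D\zeta$, the coefficients of $\mathcal R_2$ thus converge pointwise on $0<X<L$ to those of

$$N\delta H,\qquad\delta\beta=\psi-i\beta\zeta_2.\tag{22}$$

The front modes $Z_1=R_0'(y)$ and $Z_2=R_0'(\ell-y)$ have $\|Z_j\|^2=1/4$. Each is positive and hence is the simple, isolated ground state of the corresponding single-front operator. A partition of unity on the scale $\ell$ gives

$$-\langle\mathcal L_+\zeta_1,\zeta_1\rangle\ge C^{-1}\|\zeta_1\|_{H^1}^2\qquad\text{for }\zeta_1\perp Z_1,Z_2.\tag{23}$$

Here and below, $C$ is independent of $\epsilon$.

Let $\chi(X)$ rise smoothly from 0 to 1 in the middle third of the pulse, and put

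$$E_0=iU_0,\qquad E_1=(1-\chi)U_0',\qquad E_2=-\chi U_0'.$$

By (20), with errors measured in $L^2$,

$$E_0=\left(O(\epsilon^{3/2}),\,R+O(\epsilon^{3/2}),\,O(\epsilon^{-1/2})\right),\qquad E_{1,2}=\left(Z_{1,2}+O(\epsilon^{3/2}),\,O(\epsilon^{1/2}),\,O(\epsilon^{1/2})\right).$$

We use the norms

$$\|U\|_\epsilon=\|\zeta_1\|_{H^1}+\|D\zeta_2\|+\epsilon\|\zeta_2\|+\epsilon\|\psi\|_{H^1},$$

$$\|F\|_*=\|F_1\|+\epsilon^{-1/2}\sum_{j=1,2}|\langle F_1,Z_j\rangle|+\epsilon^{-1}\|F_2\|+\epsilon\|F_3\|.$$

**Lemma.** *There is $\gamma_0>0$ such that, for small $\epsilon$, $\mathrm{Re}\,\lambda\ge-\gamma_0\epsilon^2$, and $F\in L^2$, the problem*

$$(\mathcal L-\lambda)U=F+\sum_{j=0}^2\sigma_jE_j,\qquad\zeta_1\perp Z_1,Z_2,\qquad\zeta_2\perp R\tag{24}$$

*has a unique solution $(U,\sigma)\in H^2\times\mathbb C^3$. It is analytic in $\lambda$ and satisfies*

$$\|U\|_\epsilon\le C\|F\|_*,\qquad|\sigma_j+4\langle F_1,Z_j\rangle|\le C\epsilon\|F\|_*\quad(j=1,2).\tag{25}$$

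*Proof.* Let $P=\|U\|_\epsilon+\|F\|_*$ and note that $\|\epsilon^2\mathcal R_{1,2}\|\le C\epsilon P$. Project the first component of (24) on $Z_j$ and the second on $R$. The terms in $\lambda$ drop out, $DR=0$, and $\|R\|^2\sim L/\epsilon$. Hence

$$|\sigma_j+4\langle F_1,Z_j\rangle|\le C\epsilon P+C\epsilon^{3/2}\sum_i|\sigma_i|,\qquad|\sigma_0|\le C\epsilon^{3/2}P+C\epsilon(|\sigma_1|+|\sigma_2|).$$

Since $|\langle F_1,Z_j\rangle|\le\epsilon^{1/2}P$, it follows that

$$|\sigma_j+4\langle F_1,Z_j\rangle|\le C\epsilon P,\qquad|\sigma_0|\le C\epsilon^{3/2}P.\tag{26}$$

Suppose that the first bound in (25) fails for every choice of $\gamma_0$ and $C$. Then there are solutions with $\epsilon\to0$, $\mathrm{Re}\,\lambda\ge-o(\epsilon^2)$, $\|U\|_\epsilon=1$, and $\|F\|_*\to0$. We pass to subsequences freely, so that in particular $(L,N)$ converges. By (26), $\sigma_{1,2}=o(\epsilon^{1/2})$, while $\|E_{1,2}\|_*=O(\epsilon^{-1/2})$. The right-hand side of (24) is therefore $(0,\sigma_0R,0)+o(1)$ in the norm $\|\cdot\|_*$.

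Testing the first component with $\zeta_1$ and using (23) gives $\|\zeta_1\|_{H^1}\to0$.

We test the third component with $W\psi$, where

$$W=\exp\left[\frac\epsilon s\int_0^y\mathrm{Re}(gR^2+uR^4)\,dy\right].$$

This weight is bounded above and away from zero uniformly in $\epsilon$, and $W'=O(\epsilon)$. After an integration by parts, the advection term cancels the real part of $g^*R^2+u^*R^4$. This leaves $\epsilon\|\psi\|_{H^1}\le C\epsilon\|\zeta_2\|+o(1)$.

Testing the second component with $\zeta_2$ gives

$$\left|\,\lambda\|\zeta_2\|^2+\|D\zeta_2\|^2\right|\le C\epsilon\|\zeta_2\|+o(1).$$

The real part bounds $\|D\zeta_2\|^2$ by $C\epsilon\|\zeta_2\|+o(1)$. Since $\|U\|_\epsilon=1$, the quantity $\epsilon\|\zeta_2\|$ must stay away from zero. Consequently $\lambda/\epsilon^2$ is bounded and converges to some $\Lambda$ with $\mathrm{Re}\,\Lambda\ge0$.

As functions of $X$, the quantities $\epsilon^{1/2}\zeta_2/R$ are bounded in $H^1(0,L)$. They converge weakly in that space, and uniformly, to a function $\phi$. On each of the half-lines outside $[0,\ell]$, the ratio $R'/R$ has a fixed sign and $|R'/R|\ge1/3$. Integrating $(|\zeta_2|^2)'$ over them yields

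$$\int_{\mathbb R\setminus[0,\ell]}|\zeta_2|^2dy\le C\left(|\zeta_2(0)|^2+|\zeta_2(\ell)|^2+\|D\zeta_2\|^2\right)=O(\epsilon^{-1}).$$

This is negligible compared with $\|\zeta_2\|^2$, which is of order $\epsilon^{-2}$. Thus $\phi\neq0$, and $\zeta_2\perp R$ gives $\int_0^L\phi\,dX=0$. In particular, $\phi$ is not constant.

Similarly, $\epsilon^{1/2}\psi$ has a weak limit $\hat\psi$ in $L^2(dX)$, and we can pass to the limit in the third component in the sense of distributions. For $X<0$ the limiting equation is homogeneous, with solutions of modulus proportional to $e^{-X/2s}$, so $\hat\psi$ vanishes there. On $(0,L)$,

$$2s\,\partial_X\hat\psi=-(\alpha+2isQ)\hat\psi+i\phi,\qquad\hat\psi(0)=0.$$

By (12), $\delta\beta=\hat\psi-i\beta\phi$ then satisfies the second line of (16) with $\delta Q=\partial_X\phi$.

Finally, test the second component with $\epsilon^{-1/2}R(y)\vartheta(\epsilon y)$, where $\vartheta\in C_c^\infty(\mathbb R)$ is real. The terms in $\zeta_1$, the derivative terms in $\mathcal R_2$, and the contributions from outside $[0,\ell]$ tend to zero. With (22) we obtain

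$$\int_0^L\left[-\partial_X\phi\,\partial_X\vartheta+(N\delta H-\Lambda\phi-\hat\sigma)\vartheta\right]dX=0,\qquad\hat\sigma=\lim\epsilon^{-3/2}\sigma_0.$$

Hence $\partial_X\phi$ vanishes at both ends and is an eigenfunction of (16). This contradicts phase stability.

The first bound in (25) therefore holds, and the second follows from (26). The spectrum of the basic state lies in $\mathrm{Re}\,\lambda\le-1+O(\epsilon)$, so $\mathcal L-\lambda$ is Fredholm of index zero. So is (24), which adds three unknowns and three conditions. Uniqueness then implies existence and analyticity. ∎

### C. The critical eigenvalue

The symmetry modes $E_0$ and $U_0'=E_1-E_2$ lie in the kernel of $\mathcal L$. We write $\simeq$ for equality modulo their span, so that $E_1\simeq E_2$. Modulo this span, every perturbation is uniquely a multiple of $E_2$ plus a function satisfying the constraints in (24).

The commutator $\mathcal LE_2=-[\mathcal L,\chi]U_0'$ is supported in the middle third of the pulse. Its $a$-component is $O(\epsilon^3)$ and its $w$-component is $O(\epsilon)$, which gives $\|\mathcal LE_2\|_*=O(\epsilon^{3/2})$. Its overlap with $Z_{1,2}$ is exponentially small. Let $V_\lambda$ solve (24) with $F=-\mathcal LE_2$, and put $\eta=\sigma_1+\sigma_2$. By the Lemma,

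$$(\mathcal L-\lambda)(E_2+V_\lambda)\simeq[\eta(\lambda)-\lambda]E_2,\qquad\|V_\lambda\|_\epsilon=O(\epsilon^{3/2}),\qquad\eta=O(\epsilon^{5/2}).$$

The function $\eta(\lambda)-\lambda$ is the Schur complement of $\mathcal L-\lambda$ on the quotient space. Its zeros are thus the remaining eigenvalues, with multiplicity. By Rouché's theorem there is exactly one zero $\lambda_1$ in $\mathrm{Re}\,\lambda>-\gamma_0\epsilon^2$, and by conjugation symmetry it is real. Cauchy's estimate gives $d\eta/d\lambda=O(\epsilon^{1/2})$ for $|\lambda|\le\gamma_0\epsilon^2/2$, so that

$$\lambda_1=\eta(0)[1+O(\epsilon^{1/2})].\tag{27}$$

To find $\eta(0)$ we differentiate along the family of pulses, an idea also described in [6]. With $\dot U=\epsilon\partial_LU_0$ at fixed $y$, Eqs. (5) and (6) give $\mathcal L\dot U\simeq-\epsilon^3\partial_Lm\,U_0$.

Let $\tilde V$ solve (24) with $F=U_0$ and $\lambda=0$. Here $\|F\|_*=O(\epsilon^{-1/2})$ and $\langle F_1,Z_j\rangle=1/2+O(\epsilon^2)$, so (25) gives

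$$\mathcal L\tilde V\simeq U_0-[4+O(\epsilon^{1/2})]E_2.$$

The uniqueness statement of the Lemma now implies that, for some constants $K_j$,

$$\dot U+\epsilon^3\partial_Lm\,\tilde V=K_0E_0+K_1U_0'+K_2(E_2+V_0),\qquad K_2\eta(0)=-4\epsilon^3\partial_Lm\,[1+O(\epsilon^{1/2})].\tag{28}$$

Along the family $\rho^2=1/2$ at both fronts. The first component of $\dot U$ is therefore $0$ at $y=0$ and $-\rho'(\ell)$ at $y=\ell$, while that of $E_0$ vanishes at both points. Evaluating (28) there gives $K_1=O(\epsilon^{3/2})$ and $K_2=1+O(\epsilon^{3/2})$. Together with (27), this proves (ii).

For (iii) we use the generalized principle of linearized stability [17]. It applies to a parabolic system with a smooth manifold of equilibria, if zero is a semisimple eigenvalue whose eigenspace is the tangent space and the rest of the spectrum lies strictly in the left half-plane. Nearby solutions then converge exponentially to a point of the manifold. Equations (5), (6) are semilinear parabolic in $H^1$, and for $\partial_Lm>0$ part (ii) verifies these hypotheses for the symmetry orbit of the pulse. ∎

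## V. Detuning effects

Consider first $\kappa=0$ and $\alpha_r>0$. For $N\to0$ one has $\beta=(1-e^{-\alpha X/2s})/\alpha$ with complex $\alpha$, and

$$G(L,0)-G(\infty,0)=\frac{\mathrm{Re}\left[(2k-4\alpha^*)e^{-\alpha L/2s}\right]-ke^{-\alpha_rL/s}}{|\alpha|^2}.\tag{29}$$

If $\alpha_i\ne0$, the coefficient $2k-4\alpha^*$ cannot vanish, and (29) has infinitely many simple zeros of alternating slope. By the Theorem, any prescribed number of stable pulses coexist once $N$, and then $\epsilon$, is small enough. The restriction $k>2\alpha$ of [12] is thus peculiar to $\alpha_i=0$.

For large detuning no assumption on the other coefficients is needed. Fix them, together with $N>0$ and an interval of lengths, and let $|\Omega|\to\infty$. Since $\beta_m$ is independent of $\Omega$, the first line of (12) confines $\omega$ to a fixed interval. For $\omega$ in that interval, $Q$ and $\partial_XQ$ are uniformly bounded.

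With $z=\alpha+2isQ$, the second line of (12) reads

$$2s\,\partial_X(\beta-1/z)=-z(\beta-1/z)+2s\,\partial_Xz/z^2.$$

Therefore

$$\beta(X)=\frac1{z(X)}-\frac1{z(0)}\exp\left(-\frac1{2s}\int_0^Xz\,dX'\right)+O(\alpha_i^{-2}).\tag{30}$$

In particular $\bar\beta=O(|\alpha_i|^{-1})$, so (17) holds. The solution of (12) is unique and phase-stable.

It also follows that $Q=\kappa(1-2X/L)+O(|\alpha_i|^{-1})$, whose integral over the pulse is $O(|\alpha_i|^{-1})$. The variational equations give $\partial_\omega\beta=O(|\alpha_i|^{-1})$ and $\partial_\omega Q=X+O(|\alpha_i|^{-1})$. Hence $d\omega/dL$ is bounded, and $d\beta(L)/dL=[1-z(L)\beta(L)]/2s+O(|\alpha_i|^{-1})$. Inserting (30) into (14) yields

$$G=\frac4{\alpha_i}e^{-\alpha_rL/2s}\sin\frac{\alpha_iL}{2s}+O(\alpha_i^{-2}),\qquad\partial_LG=\frac2se^{-\alpha_rL/2s}\cos\frac{\alpha_iL}{2s}+O(|\alpha_i|^{-1}).\tag{31}$$

The coefficient $k$ has dropped out at leading order. For $\mu_2=\hat\mu$ and small $\epsilon$, the Theorem provides a nonlinearly stable pulse near each of the lengths

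$$L^{(j)}=\frac{2\pi s\,(2j+1)}{|\alpha_i|},\qquad j=0,1,2,\dots\tag{32}$$

that lie inside the chosen interval. These pulses are separated by unstable ones and persist in an open range of $\mu_2$. Their number grows linearly with $|\Omega|$.

Thus, *for any $g,r,u$, any $b,c_i,p_i$, and any $N>0$, the forcing frequency can be chosen so that a prescribed number of stable pulses coexist for small $\epsilon$*. It can also be chosen so that a prescribed length is stable.

Equation (30) shows the mechanism. The excited wave is the sum of a forced response and a free wave launched at the leading front. The two beat with wavelength $4\pi s/|\alpha_i|$, and the trailing front locks to the beats. This is locking of the kind described in [8–10], with a spacing set by the forcing frequency.

## VI. Dispersion effects

For $N\to0$ the solution of (12) is $Q=\kappa(1-2X/L)$, so the pulse carries a linear chirp. The excited wave at the trailing front is then a Fresnel integral,

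$$\beta(L)=\frac1{2s}\int_0^L\exp\left[-\frac{\alpha X}{2s}+i\kappa\frac{X(L-X)}L\right]dX.\tag{33}$$

Equations (14), (15), and (33) give the combined interaction in closed form, with an error $O(N^2+\epsilon N+\epsilon^2)$. At the lengths considered here, the additive model of [12] amounts to taking $\alpha$ real and omitting $\kappa$ in (33).

The importance of the chirp is measured by the Doppler shift $\theta=2s\kappa$ relative to $\alpha$. One of the parameter sets simulated in [12] has $s=1.7$, $d=0.01$, $c=2.45+0.2i$, $p=1$, and $g=1.4$. Taking $u=0$, it corresponds to $\theta/\alpha\approx1.6$, so the chirp need not be a small correction even when the dispersion is weak.

The chirp also changes the range of the interaction. Let $\alpha>0$ be real and put $z_0=\alpha-i\theta$. Expanding $e^{-i\kappa X^2/L}$ in (33) for large $L$ gives

$$\beta(L)=\frac1{z_0}-\frac{4is\theta}{z_0^3L}+O(L^{-2}),$$

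and this expansion may be differentiated with respect to $L$. The coefficient of $1/L$ in $G$ is $4s\theta\,\mathrm{Im}[(4-2k/z_0^*)z_0^{-3}]$, so that

$$G(L,0)=G(\infty,0)+\frac{k_F}L+O(L^{-2}),\qquad k_F=\frac{16s\,\theta^2\,(3\alpha^2-\theta^2-k\alpha)}{(\alpha^2+\theta^2)^3}.\tag{34}$$

The forced interaction therefore decays algebraically. To this order, the total coefficient of $1/L$ in (15) is $8\epsilon\kappa\Gamma+Nk_F$, and the forcing dominates it once $N\gg\epsilon$, unless $k_F=0$.

Choosing first $L$ large, then $N$ small, and then $\epsilon$ small, the Theorem shows that the pulse is stable for $k_F>0$ and unstable for $k_F<0$. The sign of $\kappa\Gamma$ can be chosen independently, by varying $b$ at fixed $\gamma_1,\gamma_2$. This leads to two situations that the additive model cannot describe.

1. Let $k\le2\alpha$ and $\kappa\Gamma<0$. Neither mechanism stabilizes a pulse on its own. Both interactions increase with $L$, so their sum has no stable fixed point either. Nevertheless, long pulses are stable whenever $0<\theta^2<\alpha(3\alpha-k)$.

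2. Let $k\ge3\alpha$ and $\kappa\Gamma>0$. Each mechanism stabilizes long pulses on its own, and so does their sum. Nevertheless $k_F<0$, and the long pulses are unstable.

## VII. Conclusions

We have derived the front interaction of resonantly forced traveling waves with weak dispersion and arbitrary detuning. Under a stability condition on the phase profile, we have proved that it correctly gives the existence, stability, and relaxation rate of pulses. That condition has been verified for weak forcing, for large detuning, and for the real pulses of [12] at any $N$. The stable pulses of that work are therefore also stable against phase perturbations.

Detuning removes the restriction on the cross-coupling coefficients and replaces the single stable length by arbitrarily many. Dispersion acts on the forced interaction through the chirp of the pulse, and it can reverse the stability expected from the two mechanisms separately.

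The results concern the scaling (3). The admissible range of $\epsilon$ is not explicit and depends on the other parameters, including the detuning and the length. Away from steady pulses, (15) remains a formal asymptotic result. Strong dispersion, holes, and multi-pulse states have not been treated, nor has the possibility that the phase profile loses stability outside the regimes above.

For experiments on binary-mixture convection, (32) suggests a direct test. Within this model, a sweep of the forcing frequency should reveal a discrete set of stable pulse lengths whose spacing decreases inversely with the detuning.
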